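# Sharp limits on the suppression of activated escape by heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider overdamped escape from a static landscape with $N$ metastable wells, in any dimension, under a periodic temperature with mean $\bar T$ and peak $T_m$. For weak noise, the rate obeys an Arrhenius law whose effective temperature lies between $[N/\bar T-(N-1)/T_m]^{-1}$ and $NT_m-(N-1)\bar T$. For every protocol, each value strictly between these bounds occurs in some landscape. Heating can thus reduce the rate to nearly the $N$th power of its unheated value, but no further. We determine exactly which protocols can cause an exponential suppression, and we solve the optimal weak heating problem for two wells.

---

Noise-activated barrier crossing sets the lifetime of metastable states throughout physics and chemistry [1]. For a single barrier, the effects of periodic forces [2,3] and of force pulses [4] are well understood. With several barriers, time dependence can act in less obvious ways. Getfert and Reimann [5] discovered that temperature pulses added to a constant background may *lower* the escape rate. They obtained this from an approximate rate formula, supported by numerics, for piecewise parabolic potentials with two wells. They also identified the mechanism: short pulses mainly promote transitions over sharply curved parts of the landscape, and these may lead away from the exit. This leaves open how large the effect can be, which protocols can produce it, and what happens in general landscapes.

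Here we answer these questions in the weak noise limit. If the temperature has time average $\bar T$ and peak value $T_m$, the escape from $N$ wells proceeds as if at a constant temperature $T_{\rm eff}$ with

$$
\left[\frac{N}{\bar T}-\frac{N-1}{T_m}\right]^{-1}\le T_{\rm eff}\le N\,T_m-(N-1)\,\bar T . \tag{1}
$$

This holds for all landscapes, dimensions, wave forms and periods, and neither side can be improved for any protocol. Related earlier work concerns currents in temperature ratchets [6], Landauer's blowtorch [7], which requires a spatially varying temperature, and bounds on stationary occupations in terms of dissipated heat [8]. We know of no earlier bound of the type (1).

Our main tool is a family of trial paths showing that climbing a height $\Delta$ along a line of steepest ascent never costs more than it does at the constant temperature $\bar T$. We combine this with the graph method of Freidlin and Wentzell [9].

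We study the Langevin equation

$$
\dot x=-\nabla U(x)+\sqrt{2D\,\theta(t)}\;\xi(t) \tag{2}
$$

with unit friction, standard Gaussian white noise $\xi$, temperature $T(t)=T_0\theta(t)$, and $D=kT_0$. The function $\theta$ is piecewise continuous, bounded, and bounded away from zero. It has period $\mathcal T$, mean $\bar\theta$, and essential supremum $\theta_m$. The position $x$ ranges over a periodic box of any dimension, in which high walls may provide confinement. We assume that $\nabla U$ is Lipschitz continuous and has finitely many zeros, the critical points. Piecewise parabolic potentials are thus included.

The local minima of $U$ are a target state, labeled $0$, and $N\ge1$ further wells. Escape means hitting a fixed closed ball $\Omega$ around the target, contained in its basin of attraction. The escape rate is

$$
\Gamma:=-\lim_{t\to\infty}t^{-1}\ln\,\sup_x \mathrm{Prob}_x(\text{no escape up to time }t).
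$$

We let $D\to0$ at fixed $U$ and $\theta$, and write $X\asymp Y$ if $D\ln(X/Y)\to0$. We will show that $\Gamma\asymp e^{-W/D}$ for some $W>0$. For $\theta\equiv1$ we write $\Gamma_0\asymp e^{-E/D}$. The effective temperature is then defined by

$$
\Gamma\asymp\Gamma_0^{\,\kappa},\qquad \kappa:=W/E=:T_0/T_{\rm eff}.
$$

We begin with the necessary large deviation theory [9]. A path has the action

$$
S[x]=\int dt\,\frac{|\dot x+\nabla U(x)|^2}{4\,\theta(t)} . \tag{3}
$$

Over any fixed time span, and uniformly in the starting point, a closed set of paths has probability at most $e^{-(\inf S-o(1))/D}$. A tube around a given path has probability at least $e^{-(S+o(1))/D}$.

Let $V_{ij}$ be the infimum of $S$ over all paths from the critical point $i$ to the critical point $j$. Waiting at a critical point is free, so the initial phase of $\theta$ is immaterial. Steepest descent is also free, and moving a distance $r$ to or from a critical point costs $O(r^2)$. Hence every critical point $c$ that is not a minimum admits a minimum $m(c)$ with $V_{c\,m(c)}=0$.

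A *forest* with root set $R$ assigns one arrow $i\to j$ to each critical point $i\notin R$, without forming a loop. Its cost is the sum of the $V_{ij}$ over its arrows. Let $F(R)$ be the minimal cost, and put $F_1:=F(\{0\})$ and $F_2:=\min_{j\ne0}F(\{0,j\})$. Then

$$
W=F_1-F_2,\qquad F_1\le N\,W . \tag{4}
$$

Formulas of this kind are classical for time-independent dynamics [9]. We adapt their proof to (2).

Fix $\gamma>0$ and put $z=e^{\gamma/D}$ and $p_{ij}=e^{-V_{ij}/D}$. For each pair $i\ne j$ choose a path with action below $V_{ij}+\gamma/4$. Let $t_*$ be a multiple of $\mathcal T$ that exceeds all their durations by at least $2\mathcal T$. Surround the critical points by disjoint open balls $O_i$, with $O_0\subset\Omega$, so small that moving within one period between a center and any point of its ball costs less than $\gamma/4$. Ignoring absorption, we turn (2) into a Markov chain on these balls. One step consists of waiting for the time $t_*$ and then continuing to the first multiple of $\mathcal T$ at which $x(t)$ lies in a ball.

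By compactness there are $L$ and $S_0>0$ such that missing all balls at $L$ consecutive multiples of $\mathcal T$ costs at least $S_0$. A step therefore lasts longer than $t_*+KL\mathcal T$ with probability at most $e^{-KS_0/2D}$. Thus steps have bounded mean duration, and for a large fixed $K$ the longer steps are negligible compared with all $p_{ij}$. For small $D$ the large deviation bounds now give the transition probabilities

$$
z^{-1}p_{ij}\le P(x,O_j)\le z\,p_{ij}\qquad(x\in O_i,\ j\ne i). \tag{5}
$$

Since the target is reached from $\Omega$ for free, they also show that a step starting in $O_i$, $i\ne0$, touches $\Omega$ with probability at most $z\,p_{i0}$.

If we discard all visits to one ball $O_c$, the remaining chain again satisfies (5), with $z^3$ in place of $z$ and with

$$
p_{ij}\ \to\ p_{ij}+\frac{p_{ic}\,p_{cj}}{\sum_{l\ne c}p_{cl}} . \tag{6}
$$

Indeed, from whichever point the chain leaves $O_c$, its conditional probability of landing in $O_j$ is within a factor $z^2$ of $p_{cj}/\sum_{l\neq c}p_{cl}$. Rule (6) is one step of Gaussian elimination for the matrix $M$ with entries $M_{ij}=-p_{ij}$ and $M_{ii}=\sum_{l\ne i}p_{il}$. Here $i,j\ne0$, while the sum includes $l=0$.

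Let $q_j(x)$ be the probability that the chain started at $x\in O_j$ reaches $O_0$ before returning to $O_j$. Discarding all other balls shows that $q_j(x)$ agrees, up to a fixed power of $z$, with $Q_j:=1/(M^{-1})_{jj}$. By the matrix-tree theorem [10], $\det M$ is the sum over forests with root $0$ of the product of the $p$'s along the arrows. The minor without row and column $j$ is the same sum for the roots $\{0,j\}$. Hence

$$
\det M\asymp e^{-F_1/D},\qquad \min_jQ_j\asymp e^{-(F_1-F_2)/D}.
$$

The determinant is also the product of the pivots of the elimination. Eliminate the non-minima first. Each of their pivots is at least $p_{c\,m(c)}=1$. The pivot of a well $j$ is at least $Q_j$, because eliminating further points can only lower its diagonal entry. Thus $\det M\ge(\min_jQ_j)^N$, which gives $F_1\le N(F_1-F_2)$. In particular $F_1>F_2$, since leaving a well has a positive cost.

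It remains to identify $W$. Before reaching $O_0$, the chain visits $O_j$ on average at most $1/\inf q_j$ times. The mean escape time from any point is therefore at most a constant times $\sum_j1/\inf q_j$. By Markov's inequality and the Markov property, $\Gamma$ is at least a constant times the inverse of this sum. Conversely, each step is at most $z^2$ times more likely to touch $\Omega$ than to end in $O_0$. An excursion from $O_j$ thus touches $\Omega$ with probability at most $z^2\sup q_j$. As it lasts at least $t_*$, we have $\Gamma\le-t_*^{-1}\ln(1-z^2\sup q_j)$ for the $j$ that minimizes $Q_j$. Since $\gamma$ was arbitrary, (4) follows.

We now turn to the key estimate. Let $X(u)$, with $dX/du=\nabla U(X)$, be a flow line that ascends from $i$ at $u=-\infty$ to $j$ at $u=\infty$. Its profile $w(u):=|\nabla U(X(u))|^2$ has the integral $\Delta:=U_j-U_i$. We keep this curve but change its schedule:

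$$
x(t)=X\big(g(t)-\sigma\big),\qquad g(t):=\int_0^t ds\left(\frac{2\theta(s)}{\bar\theta}-1\right). \tag{7}
$$

The clock $g$ may run backwards during cold phases. Along this path $\dot x+\nabla U=2\theta\,\nabla U/\bar\theta$, so that $S=\bar\theta^{-2}\int dt\,\theta(t)\,w(g(t)-\sigma)$. Because $g(t+\mathcal T)=g(t)+\mathcal T$, the average of $S$ over $\sigma\in[0,\mathcal T]$ equals

$$
\frac{1}{\mathcal T\bar\theta^{2}}\int_0^{\mathcal T}dt\,\theta(t)\int_{-\infty}^{\infty}du\,w(u)=\frac{\Delta}{\bar\theta}.
$$

Some $\sigma$ does at least as well as the average, and cutting off the tails of the path costs arbitrarily little. Therefore

$$
V_{ij}\le\Delta/\bar\theta,\qquad V_{ji}=0 . \tag{8}
$$

For an arbitrary pair $i,j$, let $H_{ij}$ be the lowest level $H$ at which both lie in one connected component of $\{U\le H\}$. Applying $|\dot x+\nabla U|^2\ge4\,\dot x\cdot\nabla U$ up to the highest point of a path gives

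$$
V_{ij}\ge(H_{ij}-U_i)/\theta_m . \tag{9}
$$

Call two critical points neighbors if a flow line connects them. Any $i$ and $j$ are joined by a chain of neighbors, none higher than $H_{ij}$. To see this, divide the critical points in their common component of $\{U\le H_{ij}\}$ into classes joined by such chains. Sort all points of the component by the class to which they descend. A limit of flow lines is a broken flow line, so each of these finitely many sets is closed. By connectedness there is only one class.

Let $F^0(R)$ be the minimal forest cost when $V_{ij}$ is replaced by $H_{ij}-U_i$. This cost is the sum of $H_{ij}$ over the edges minus the constant $\sum_{i\notin R}U_i$, so it depends only on the undirected forest. Suppose an optimal forest has an edge $\{i,j\}$ between non-neighbors. Removing it leaves one tree without a root. The chain of neighbors from $i$ to $j$ contains a link that leaves this tree, and inserting that link restores a forest at no greater cost. Hence some optimal forest uses neighbors only, and (8) applies to all its arrows. Together with (9) this gives

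$$
F^0(R)/\theta_m\le F(R)\le F^0(R)/\bar\theta . \tag{10}
$$

For $\theta\equiv1$ the two bounds coincide. We denote the unmodulated value of $F_1$ by $\Sigma$, so that the unmodulated value of $F_2$ is $\Sigma-E$. These quantities have a known meaning [9,11]. If the depth of a well is the rise needed to reach the target or a lower well (ties broken arbitrarily), then $E$ is the largest depth and $\Sigma$ is the sum of all depths. From (4) and (10) we obtain

$$
W\le\frac{\Sigma}{\bar\theta}-\frac{\Sigma-E}{\theta_m}\le E\left[\frac N{\bar\theta}-\frac{N-1}{\theta_m}\right], \tag{11}
$$

where the last step uses $\Sigma\le NE$. In the other direction, (10) gives $\bar\theta F_2\le\Sigma-E\le\theta_mF_1-E$. With (4) this yields

$$
E\le\bar\theta\,W+(\theta_m-\bar\theta)F_1\le W\,[N\theta_m-(N-1)\bar\theta]. \tag{12}
$$

Equations (11) and (12) prove (1), our first main result.

To show that (1) is sharp, we consider wells $1,\dots,N$ in a row, with the target to the right of well $N$. The box is closed by a wall too high to be climbed in any optimal forest. Let $A_n$ be the height of the forward flank, which rises from well $n$ to the barrier on its right. For $n<N$, let $B_n$ be the height of the backward flank, which rises from well $n+1$ to the same barrier. Let $\alpha_n$ and $\beta_n$ be the minimal actions for climbing these flanks. Each depends only on its own flank and on $\theta$.

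A forest with root $0$ must climb all forward flanks, so $F_1=\sum_n\alpha_n$. For the second root it suffices to consider wells. Indeed, if it is a non-minimum $c$, add the free arrow $c\to m(c)$ and, should this close a loop, delete the arrow leaving $m(c)$. Now let the second root be well $i$, and let $l\ge i$ be the rightmost well that drains into it. The forest must climb the forward flanks with $n<i$ or $n>l$, and the backward flanks with $i\le n<l$. These climbs also suffice. Hence

$$
W=\max_{1\le i\le l\le N}\left[\sum_{n=i}^{l}\alpha_n-\sum_{n=i}^{l-1}\beta_n\right], \tag{13}
$$

and $E$ is the same expression with $A_n$ and $B_n$. The argument is unchanged if we add further coordinates, moving in a separate potential with a single minimum.

We build each flank from two parabolas of curvatures $\pm\lambda$. For a flank of height $\Delta$ the profile is then

$$
w(t)=\Delta\,\lambda\,e^{-2\lambda|t|}. \tag{14}
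$$

Its minimal action $v$ satisfies, for every $\sigma$,

$$
\frac{\Delta}{\bar\theta+4\lambda\mathcal T\theta_m}\le v\le\int dt\,\frac{w(t-\sigma)}{\theta(t)} . \tag{15}
$$

The upper bound is the action of the path $X(t-\sigma)$. For the lower bound, use $(\dot x+U')^2/4\theta\ge p\,(\dot x+U')-\theta p^2$ with $p=U'/\bar\theta$. For any path that climbs the flank, this gives

$$
S\ge\frac{\Delta}{\bar\theta}-\frac1{\bar\theta^{2}}\int dt\,(\theta-\bar\theta)\,U'^2 .
$$

The primitive $\int_0^t(\theta-\bar\theta)\,ds$ is bounded by $\mathcal T\bar\theta$, and $U'$ vanishes at both ends of the flank. After integration by parts, the last integral is thus at most $\lambda\mathcal T\bar\theta\int dt\,(\dot x^2+U'^2)$. Finally,

$$
\int dt\,(\dot x^2+U'^2)=\int dt\,(\dot x+U')^2-2\Delta\le4\theta_mS , \tag{16}
$$

which proves (15).

By (8), (9) and (15), $v\to\Delta/\bar\theta$ as $\lambda\to0$. Choosing for $\sigma$ a continuity point at which $\theta$ is close to $\theta_m$, we find $v\to\Delta/\theta_m$ as $\lambda\to\infty$. Moreover, $v$ is continuous in $\lambda$. Stretching flank and path by a factor $r$ replaces $\dot x+U'$ by $r\dot x+U'/r$, and by (16) this changes $S$ by a relative amount $O(|r-1|)$. Each flank can therefore be given its own temperature $\Delta/v$, anywhere strictly between $\bar\theta$ and $\theta_m$, by adjusting its width alone. A spatially uniform modulation thus acts as a blowtorch [7] that can be set separately on every flank.

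Take all $A_n=B_n=E$, with wide forward flanks and narrow backward flanks. By (13), $W$ approaches the right-hand side of (11). More generally, the first inequality in (11) is sharp for any prescribed depths $A_1\ge\dots\ge A_N$, as the choice $B_n=A_{n+1}$ shows. Next take $A_n=\theta_m$ and $B_n=\bar\theta$ in some unit of energy, with narrow forward flanks and wide backward flanks. Then $E=N\theta_m-(N-1)\bar\theta$, while all $\alpha_n$ and $\beta_n$, and hence $W$, approach $1$. This saturates (12).

By (13), $W/E$ is continuous in the heights and flank temperatures, which range over a connected set. We arrive at our second main result: *for every nonconstant protocol, every $N$ and every dimension, each value strictly between the bounds (1) is the effective temperature of some landscape.*

As a first application, consider pure heating, $\theta=1+\delta\,h(t)$ with $\delta=\Delta T/T_0>0$ and $0\le h\le1$. Let $h$ have peak value $1$ and mean $\bar h$. For rectangular pulses of length $\tau$, $\bar h=\tau/\mathcal T$. The supremum of $\kappa$ over all landscapes with $N$ wells is

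$$
\kappa_{\max}=\frac{N}{1+\delta\bar h}-\frac{N-1}{1+\delta}. \tag{17}
$$

The protocol can therefore suppress escape exponentially, in some such landscape, if and only if

$$
\bar h<\frac{N-1}{N+\Delta T/T_0}. \tag{18}
$$

With a single well this never happens, in any dimension. Sinusoidal heating has $\bar h=1/2$ and requires $N>2+\Delta T/T_0$, so it always fails for two wells. Rare pulses approach $\kappa=1+(N-1)\Delta T/(T_0+\Delta T)$, although they raise the mean temperature by arbitrarily little. The supremum over all heating protocols is $\kappa=N$. In the two-well setting of Ref. [5], heating can come arbitrarily close to *squaring* the rate, and cannot do more.

For an explicit case, take two wells with all three heights equal, $\Delta T=T_0$, and $\tau=\mathcal T/20$. With $\lambda\mathcal T=0.01$ on the forward flanks and $\lambda\tau=5$ on the backward flank, (13), (15) and (17) give $1.26<\kappa<1.41$. For the heights $A_1=0.9$, $B_1=1$, $A_2=1.1$ used in Ref. [5], (13) shows that exponential suppression requires $\beta_1<\alpha_1$. By (8) and (9) this demands $T_m/\bar T>10/9$, consistent with the observation there that the effect disappears for small $\Delta T$.

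As a second application, we fix the landscape and optimize the protocol. Consider two wells in a row with flanks of arbitrary shape and $B:=B_1<\min(A_1,A_2)$. Then $W=\alpha_1+\alpha_2-\beta_1$ for small $\delta$. For each flank,

$$
v=\Delta-\delta\,\sup_\sigma\int dt\,h(t)\,w(t-\sigma)+o(\delta), \tag{19}
$$

uniformly in $0\le h\le1$ and in the period. This is the analog of the logarithmic susceptibility formula of Ref. [3].

The upper bound in (19) follows from the paths $X(t-\sigma)$. For the lower bound, take a nearly optimal path, extended by constants to all times, and put $\rho=(\dot x+U')^2/4$. We have

$$
\int dt\,\rho=\Delta+\tfrac14\int dt\,(\dot x-U')^2\le(1+\delta)S=\Delta+O(\delta).
$$

Let $\sigma$ be a time at which the path passes $X(0)$. By Gronwall's inequality, $\rho(t+\sigma)\to w(t)$ in $L^1$ on every bounded interval as $\delta\to0$, uniformly over all such paths. Since $\rho\ge0$ and $\int\rho\to\int w$, the convergence holds in $L^1(\mathbb R)$. Now $S\ge\int dt\,\rho\,(1-\delta h)$ gives (19).

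Denote the forward profiles by $w_1,w_2$ and the backward profile by $w_B$. The best achievable activation energy is then

$$
\sup_hW=E+\delta\,G+o(\delta),\qquad
G=\inf_{\mu_1,\mu_2}\int dt\,\big[w_B-\mu_1*w_1-\mu_2*w_2\big]_+ , \tag{20}
$$

where $\mu_1,\mu_2$ are probability measures on the time axis and $*$ denotes convolution. To prove this, shift $h$ so that the supremum in (19) for $w_B$ occurs at $\sigma=0$, and write the other two suprema as suprema over $\mu_1$ and $\mu_2$. This gives

$$
G=\sup_h\,\inf_{\mu_1,\mu_2}\int dt\,h\,(w_B-\mu_1*w_1-\mu_2*w_2).
$$

Here we may admit all measurable $h$ with $0\le h\le1$. The profiles are bounded and integrable, so any such $h$ can be truncated, approximated by a step function, and repeated with a long period at arbitrarily small loss. These $h$ form a convex, weak-$*$ compact set, and the integral is affine in both arguments and continuous in $h$. The minimax theorem [12] lets us interchange supremum and infimum, which yields (20).

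Thus weak heating raises the activation energy at first order if and only if $G>0$. Since $\mu*w\le\max w$, a sufficient condition is

$$
f_B^2>f_1^2+f_2^2 , \tag{21}
$$

where $f$ denotes the largest force on the respective flank.

For the parabolic flanks (14), $f^2=\Delta\lambda$, and (21) is also necessary. Suppose that it fails. If $\lambda_B\ge\lambda_1,\lambda_2$, then $w_B\le w_1+w_2$ everywhere, so $G=0$. Otherwise, say, $\lambda_B<\lambda_1$. Let $\mu_1$ consist of a point mass $\omega=\lambda_B^2/\lambda_1^2$ at the origin and the density $(1-\omega)w_B/B$. Fourier transformation shows that $\mu_1*w_1=(A_1/B)\,w_B\ge w_B$, and again $G=0$.

If (21) holds, then $\lambda_B>\lambda_1,\lambda_2$. Hence $w_B>w_1+w_2$ exactly on an interval $|t|<\tau/2$, where

$$
B\lambda_Be^{-\lambda_B\tau}=A_1\lambda_1e^{-\lambda_1\tau}+A_2\lambda_2e^{-\lambda_2\tau}.
$$

Unit point masses at the origin give an upper bound on $G$ in (20). The indicator function $h$ of this interval attains that bound, because all three suprema in (19) then occur at $\sigma=0$. Widely separated rectangular pulses of this length $\tau$ are therefore optimal at first order among *all* wave forms, with

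$$
G=B(1-e^{-\lambda_B\tau})-A_1(1-e^{-\lambda_1\tau})-A_2(1-e^{-\lambda_2\tau}). \tag{22}
$$

All these results concern the exponent of the rate. They leave prefactors undetermined, and landscapes close to the bounds (1) have very different curvatures on different flanks.

Experimentally, it may be easier to modulate the strength of a potential than the temperature. As noted in Ref. [5], the two are related by a change of time. In the variable $s=\int_0^t\theta\,dt'$, (2) describes motion at the constant temperature $T_0$ in the potential $a(s)U(x)$ with $a=1/\theta$. The rate changes only by a constant factor. The mean of $a$ over $s$ is $\bar a=1/\bar\theta$, and its minimum is $a_{\min}=1/\theta_m$. For a pulsating potential, (1) thus becomes the sharp statement

$$
\left[\frac{N}{a_{\min}}-\frac{N-1}{\bar a}\right]^{-1}\le\frac WE\le N\bar a-(N-1)\,a_{\min}.
$$

Briefly and almost completely switching off a suitable landscape can therefore multiply its activation energy by nearly the number of its wells.

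---

[1] P. Hänggi, P. Talkner, and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).

[2] J. Lehmann, P. Reimann, and P. Hänggi, Phys. Rev. Lett. **84**, 1639 (2000); N. Berglund and B. Gentz, J. Stat. Phys. **114**, 1577 (2004).

[3] V. N. Smelyanskiy, M. I. Dykman, H. Rabitz, and B. E. Vugmeister, Phys. Rev. Lett. **79**, 3113 (1997).

[4] N. Ben-Shachar, R. J. Rousseau, M. L. Roukes, and M. I. Dykman, arXiv:2612.21303.

[5] S. Getfert and P. Reimann, Phys. Rev. E **80**, 030101(R) (2009), arXiv:0909.1510. For their rate formula see also Chem. Phys. **375**, 386 (2010).

[6] P. Reimann, R. Bartussek, R. Häussler, and P. Hänggi, Phys. Lett. A **215**, 26 (1996).

[7] R. Landauer, Phys. Rev. A **12**, 636 (1975).

[8] C. Maes and K. Netočný, Ann. Henri Poincaré **14**, 1193 (2013).

[9] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012), Chaps. 3–6. For a discrete-time version see Y. Kifer, Ann. Probab. **18**, 1676 (1990).

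[10] S. Chaiken, SIAM J. Algebraic Discrete Methods **3**, 319 (1982).

[11] M. Cameron, Netw. Heterog. Media **9**, 383 (2014).

[12] M. Sion, Pacific J. Math. **8**, 171 (1958).
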